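\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\cq{{\mathcal Q}}
\def\cs{{\mathcal S}}
\def\cm{{\mathcal M}}
\def\vz{\varphi}
\def\ls{\lesssim}
\def\wz{\widetilde}
\def\wh{\widehat}
\def\FF{F_{p(\cdot),q(\cdot)}^{s(\cdot),\phi}(\rn)}
\def\ff{f_{p(\cdot),q(\cdot)}^{s(\cdot),\phi}(\rn)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $\vz$-Transform with Variable Exponents]
{A Short Proof of the $\vz$-Transform Characterization of
Triebel-Lizorkin-Type Spaces with Variable Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

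\begin{abstract}
This article gives a short proof of the theorem of Yang, Zhuo and Yuan
which characterizes the Triebel-Lizorkin-type space
$F_{p(\cdot),q(\cdot)}^{s(\cdot),\phi}(\mathbb R^n)$ by the
$\varphi$-transform. The only maximal inequality assumed is the scalar
Hardy-Littlewood theorem with a constant exponent. Neither the
vector-valued convolution inequality nor the $r$-trick is needed. The
whole range of parameters is covered, and the decay condition on
$q(\cdot)$ at infinity is not used.
\end{abstract}

\maketitle

\section{Introduction}

Frazier and Jawerth \cite{fj85,fj90} showed that the $\vz$-transform
reduces the study of Besov and Triebel-Lizorkin spaces to that of sequence
spaces. Their theory was carried over to the Triebel-Lizorkin-type spaces
$F^{s,\tau}_{p,q}(\rn)$ by Yuan, Sickel and Yang \cite{ysy}. For
Triebel-Lizorkin spaces the basic tool is the vector-valued maximal
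inequality of Fefferman and Stein \cite{fs71}. Diening, H\"ast\"o and
Roudenko \cite{dhr} observed that this inequality breaks down when $q$
varies. They proved a vector-valued convolution inequality
\cite[Theorem 3.2]{dhr} to take its place, and built on it the theory of
$F^{s(\cdot)}_{p(\cdot),q(\cdot)}(\rn)$.

Yang, Zhuo and Yuan \cite{yzy} joined these two scales in the space $\FF$.
The theorem on which their theory rests is the $\vz$-transform
characterization \cite[Theorem 2.3]{yzy}. Its proof imports from \cite{dhr}
the convolution inequality, the $r$-trick lemma and an estimate for
majorant sequences. It also uses two-sided bounds for the
$L^{p(\cdot)}$ norms of characteristic functions of cubes, and it refers to
the argument of \cite[Theorem 2.1]{ysy} for the inverse transform. Later,
Wu et al. \cite{wyyz} extended the theorem to 2-microlocal spaces.
Gon\c{c}alves \cite{g} proved by Peetre maximal functions that those spaces
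are well defined, as did Caetano and Kempka \cite{ck} for variable
Triebel-Lizorkin-Morrey spaces. These works also use versions of the
convolution inequality.

Our aim is to prove \cite[Theorem 2.3]{yzy} without any of these tools. We
use one comparison principle (Lemma \ref{l-key}): if $g_j\ge u_j(x)$ on a
set of measure $2^{-jn}/A$ within distance $A2^{-j}$ of $x$, for all $x$
and $j$, then the quasi-norm of $\{u_j\}$ is at most a fixed power of $A$
times that of $\{g_j\}$. The size of this power is irrelevant, because all
kernels in the theorem are Schwartz functions. The principle follows by
integrating the pointwise inequality \eqref{two-point}, which does not
distinguish between $p\le q$ and $p>q$, or between exponents below and
above $1$. Besides elementary measure theory and Fourier analysis, the proof
uses only the boundedness of the Hardy-Littlewood maximal operator $\cm$ on
$L^a(\rn)$ for constant $a\in(1,\infty)$.

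We first recall the setting. Let $\mathcal P(\rn)$ consist of the measurable
functions $p$ on $\rn$ whose essential infimum $p_-$ and essential supremum
$p_+$ satisfy $0<p_-\le p_+<\infty$. For such $p$, put
$$\|h\|_{L^{p(\cdot)}(\rn)}:=\inf\Big\{\lambda>0:\
\int_\rn[|h(x)|/\lambda]^{p(x)}\,dx\le1\Big\}.$$
A real function $\beta$ belongs to $C^{\log}_{\rm loc}(\rn)$ if it satisfies
the first of the conditions
$$|\beta(x)-\beta(y)|\le\frac{C}{\log(e+1/|x-y|)},\qquad
|\beta(x)-\beta_\infty|\le\frac{C}{\log(e+|x|)}\qquad(x,y\in\rn),$$
and to $C^{\log}(\rn)$ if it satisfies both, for some constant
$\beta_\infty$. Let $\phi:\rn\times(0,\infty)\to(0,\infty)$ satisfy, for some
constants $c_1,c_2\ge1$,
\begin{enumerate}
\item[(\textbf{S1})] $c_1^{-1}\le\phi(x,R)/\phi(x,2R)\le c_1$ for all $x$
and $R$;
\item[(\textbf{S2})] $c_2^{-1}\le\phi(x,R)/\phi(y,R)\le c_2$ whenever
$|x-y|\le R$.
\end{enumerate}
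For a cube $Q$ with center $c_Q$ and side length $\ell(Q)$, write
$\phi(Q):=\phi(c_Q,\ell(Q))$. Let $\cq_j$ be the family of cubes
$Q=2^{-j}([0,1)^n+k)$, $k\in\zz^n$, and for such $Q$ put $x_Q:=2^{-j}k$ and
$j_Q:=j$. Let $\cq:=\bigcup_{j\in\zz}\cq_j$ and
$\cq^*:=\bigcup_{j\ge0}\cq_j$.

A pair $(\vz,\Phi)$ of Schwartz functions is \emph{admissible} if $\wh\vz$
is supported in $\{1/2\le|\xi|\le2\}$ and has no zero in
$\{3/5\le|\xi|\le5/3\}$, while $\wh\Phi$ is supported in $\{|\xi|\le2\}$
and has no zero in $\{|\xi|\le5/3\}$. Here
$\wh h(\xi):=\int_\rn h(x)e^{-ix\cdot\xi}\,dx$. We write $\vz_0:=\Phi$ and
$\vz_j:=2^{jn}\vz(2^j\cdot)$ for $j\ge1$.

\begin{definition}\label{d-F}
Let $p\in\mathcal P(\rn)\cap C^{\log}(\rn)$,
$q\in\mathcal P(\rn)\cap C^{\log}_{\rm loc}(\rn)$ and
$s\in L^\infty(\rn)\cap C^{\log}_{\rm loc}(\rn)$, and let $\phi$ satisfy
(\textbf{S1}) and (\textbf{S2}). For a sequence $\{g_j\}=\{g_j\}_{j\ge0}$ of
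measurable functions, put
\begin{align*}
\|\{g_j\}\|_{p,q}&:=\Big\|\Big[\sum_j|g_j|^{q(\cdot)}\Big]^{1/q(\cdot)}
\Big\|_{L^{p(\cdot)}(\rn)},\\
\|\{g_j\}\|_X&:=\sup_{P\in\cq}\frac1{\phi(P)}
\big\|\{2^{js(\cdot)}g_j\chi_P\}_{j\ge j_P\vee0}\big\|_{p,q}.
\end{align*}
Given an admissible pair $(\vz,\Phi)$, the space $\FF$ consists of those
$f\in\cs'(\rn)$ for which $\|f\|_{\FF}:=\|\{\vz_j*f\}\|_X$ is finite.
\end{definition}

\begin{remark}\label{r-basic}
(i) In \cite{yzy} it is assumed that $1/p,1/q\in C^{\log}(\rn)$. For
exponents in $\mathcal P(\rn)$ this is the same as $p,q\in C^{\log}(\rn)$,
so Definition \ref{d-F} includes all the spaces $\FF$ of \cite{yzy}.

(ii) Both $\|\cdot\|_{p,q}$ and $\|\cdot\|_X$ are homogeneous and monotone.
By monotone convergence, they commute with increasing limits of
nonnegative sequences. If $r:=\min\{1,p_-,q_-\}$, their $r$-th powers are
countably subadditive. Indeed, $|a+b|^r\le|a|^r+|b|^r$,
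$\|\{g_j\}\|_{p,q}^r=\|\{|g_j|^r\}\|_{p/r,q/r}$, and
$\|\cdot\|_{p/r,q/r}$ is a norm by convexity.
\end{remark}

The theorem is stated and proved in Section \ref{s2}. Several devices used
there are borrowed. Replacing a cube by a subset of proportional measure
goes back to \cite[Proposition 2.7]{fj90}, where it is justified by the
Fefferman-Stein inequality. Exchanging $p(x)$ for $p(y)$, at the cost of an
integrable error, is the method of Diening \cite{d04} and of Cruz-Uribe,
Fiorenza and Neugebauer \cite{cfn}. The duality step in Lemma \ref{l-key} is
the usual proof of the dual form of the maximal inequality. The maximal
function in Lemma \ref{l-max}, and its use to control a gradient, are due to
Peetre \cite{p75}, and damping a maximal function to make it finite is a
device from \cite{fs72}. The reproducing formula, and the passage from
maximal estimates to the $\vz$-transform, follow \cite{fj85,fj90}. Our
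contribution is the direct proof of Lemma \ref{l-key} and its use in place
of both the convolution inequality and the $r$-trick.

We close with some conventions. The letter $C$ denotes positive constants
depending only on $n,p,q,s$ and $\phi$. The constants implicit in $\ls$ may
also depend on the fixed Schwartz functions and on the number $N$ below.
The parameter $A$ is always at least $2$, so constant factors can be
absorbed into $A^C$. We write $a\vee b:=\max\{a,b\}$, and $B(x,R)$ for an
open ball. The pairing $\langle\cdot,\cdot\rangle$ of $\cs'(\rn)$ with
$\cs(\rn)$ is bilinear.

\section{The $\vz$-transform characterization}\label{s2}

Throughout this section, $p,q,s$ and $\phi$ are as in Definition \ref{d-F}.

\begin{definition}\label{d-f}
For $t=\{t_Q\}_{Q\in\cq^*}\subset\mathbb C$ and $j\ge0$, let
$t_j:=\sum_{Q\in\cq_j}|Q|^{-1/2}|t_Q|\chi_Q$. The \emph{sequence space}
$\ff$ consists of those $t$ for which $\|t\|_{\ff}:=\|\{t_j\}\|_X$ is
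finite.
\end{definition}

Since the cubes of $\cq_j$ are disjoint, this agrees with
\cite[Definition 2.1]{yzy}. Let $(\vz,\Phi)$ and $(\psi,\Psi)$ be admissible
pairs such that
\begin{equation}\label{dual}
\sum_{j=0}^\infty\wh{\vz_j}(\xi)\wh{\psi_j}(\xi)=1,\qquad\xi\in\rn.
\end{equation}
For $Q\in\cq^*$, put $\psi_Q:=|Q|^{1/2}\psi_{j_Q}(\cdot-x_Q)$. The
\emph{$\vz$-transform} and the \emph{inverse $\vz$-transform} are given by
$$(S_\vz f)_Q:=|Q|^{1/2}\vz_{j_Q}*f(x_Q),\qquad
T_\psi t:=\sum_{Q\in\cq^*}t_Q\psi_Q.$$
For $q\in C^{\log}(\rn)$, the next two statements are
\cite[Theorem 2.3 and Corollary 2.4]{yzy}.

\begin{theorem}\label{t-main}
Let $p,q,s,\phi$ be as in Definition \ref{d-F}, and let the admissible pairs
$(\vz,\Phi)$ and $(\psi,\Psi)$ satisfy \eqref{dual}. Then
$$S_\vz:\FF\to\ff\quad\text{and}\quad T_\psi:\ff\to\FF$$
are bounded, and $T_\psi S_\vz f=f$ for every $f\in\FF$.
\end{theorem}

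\begin{corollary}\label{c-ind}
All admissible pairs define the same space $\FF$, with equivalent
quasi-norms.
\end{corollary}

We first check that the series defining $T_\psi$ makes sense.

\begin{lemma}\label{l-conv}
There is a continuous seminorm $\nu$ on $\cs(\rn)$ such that
$$\sum_{Q\in\cq^*}|t_Q||\langle\psi_Q,h\rangle|\le\|t\|_{\ff}\,\nu(h)$$
for all $t\in\ff$ and $h\in\cs(\rn)$. In particular, $T_\psi t$ converges
unconditionally in $\cs'(\rn)$.
\end{lemma}

For this, and for later use, we record what is needed from the hypotheses
on $\phi$ and on the exponents.

\begin{lemma}\label{l-A}
Let $A\ge2$.
\begin{enumerate}
\item[{\rm(i)}] If $P,P'\in\cq$, $A^{-1}\le\ell(P')/\ell(P)\le A$ and
$|c_P-c_{P'}|\le A\ell(P)$, then $\phi(P')\le A^C\phi(P)$.
\item[{\rm(ii)}] If $j\ge0$, $|x-y|\le A2^{-j}$ and $\beta\in\{p,q,s\}$, then
$$2^{j|\beta(x)-\beta(y)|}\le A^C\quad\text{and}\quad
(e+|y|)^{|p(x)-p(y)|}\le A^C.$$
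\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose the integer $k$ with $A\le2^k<2A$. At most $3k$ doublings in all
bring both cubes to side length $2^k\ell(P)$, and then (\textbf{S2})
applies. Thus $\phi(P')\le c_1^{3k}c_2\phi(P)$.

(ii) Since $\beta$ is bounded, the first estimate is clear if
$2^j\le A^2$. Otherwise $|x-y|\le2^{-j/2}$, and so
$j|\beta(x)-\beta(y)|\le C$. Likewise, the second estimate is clear if
$e+|y|\le A^2$. Otherwise $e+|x|\ge(e+|y|)/A\ge(e+|y|)^{1/2}$, and
comparison with $p_\infty$ gives $|p(x)-p(y)|\le C/\log(e+|y|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-conv}]
Let $Q\in\cq_j$ with $j\ge0$, and put $A_Q:=(2+\sqrt n)2^j(1+|x_Q|)$.
Lemma \ref{l-A}(i) with $P=[0,1)^n$ gives $\phi(Q)\le A_Q^C$. Also
$\|\chi_Q\|_{L^{p(\cdot)}(\rn)}\ge|Q|^{1/p_-}$, because $|Q|\le1$. Taking
$P=Q$ in the definition of $\|\{t_j\}\|_X$, we get
$|t_Q|\le A_Q^C\|t\|_{\ff}$. Next,
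\begin{equation}\label{hj}
\langle\psi_Q,h\rangle=|Q|^{1/2}h_j(x_Q),\qquad\text{where}\quad
h_j(y):=\int_\rn\psi_j(x-y)h(x)\,dx.
\end{equation}
We have $\wh{h_j}=\wh{\psi_j}(-\cdot)\wh h$. Each derivative of
$\wh{\psi_j}$ is bounded uniformly in $j$, and $\wh{\psi_j}$ vanishes on
$B(0,2^{j-1})$ for $j\ge1$. Hence, for every $M$, there is a continuous
seminorm $\nu_M$ with $|h_j(y)|\le2^{-jM}(1+|y|)^{-M}\nu_M(h)$. The lemma
follows, since $\sum_{Q\in\cq^*}A_Q^{C-M}<\infty$ for $M>C+n$.
\end{proof}

Both bounds in Theorem \ref{t-main} will come from the following estimate
for the Peetre maximal functions
$$g_j^*(x):=\sup_{y\in\rn}\frac{|g_j(y)|}{(1+2^j|x-y|)^N}.$$

\begin{lemma}\label{l-max}
Let $N$ be sufficiently large, depending only on $n,p,q,s,\phi$. Suppose
that either
\begin{enumerate}
\item[{\rm(a)}] each $g_j$ is constant on every cube of $\cq_j$, or
\item[{\rm(b)}] $g_j=\vz_j*f$ for all $j\ge0$, where $f\in\cs'(\rn)$.
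\end{enumerate}
Then $\|\{g_j^*\}\|_X\ls\|\{g_j\}\|_X$.
\end{lemma}

We deduce Lemma \ref{l-max} from the comparison principle described in the
introduction.

\begin{lemma}\label{l-key}
There is $d>0$, depending only on $n,p,q,s,\phi$, with the following
property. Let $A\ge2$, and let $u_j,g_j:\rn\to[0,\infty)$, $j\ge0$, be
measurable functions such that
\begin{equation}\label{hyp}
\big|\{y\in B(x,A2^{-j}):\ g_j(y)\ge u_j(x)\}\big|\ge A^{-1}2^{-jn}
\quad\text{whenever }u_j(x)>0.
\end{equation}
Then $\|\{u_j\}\|_X\le A^d\|\{g_j\}\|_X$.
\end{lemma}

\begin{proof}
\emph{Step 1)} We show that \eqref{hyp} implies
$\|\{u_j\}\|_{p,q}\le A^C\|\{g_j\}\|_{p,q}$. By Remark \ref{r-basic}(ii), we
may assume that $\|\{g_j\}\|_{p,q}\le1$ and that only finitely many $u_j$
are nonzero. Put
$$U:=\Big[\sum_ju_j^{q(\cdot)}\Big]^{1/q(\cdot)},\qquad
G:=\Big[\sum_jg_j^{q(\cdot)}\Big]^{1/q(\cdot)}\vee
(e+|\cdot|)^{-(n+1)/p_-}.$$
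Then $\int G^{p(\cdot)}\le C_0:=1+\int(e+|\cdot|)^{-n-1}$, and it suffices
to prove that $\int U^{p(\cdot)}\le A^C$. Setting all $g_j$ equal to zero on
a null set does not affect \eqref{hyp}, so we may take $G$ to be finite
everywhere. Fix $\theta:=\min\{1/2,q_-/p_+\}$ and define
$$\wz U:=U^{\theta p(\cdot)},\quad\wz G:=G^{\theta p(\cdot)},\quad
\omega_j:=(u_j/U)^{q(\cdot)},\quad\sigma_j:=(g_j/G)^{q(\cdot)},$$
with $\omega_j:=0$ where $U=0$. Thus $\sum_j\omega_j=1$ where $U>0$, and
$\sum_j\sigma_j\le1$.

Fix $j$ and $x$ with $u_j(x)>0$. Let $E$ consist of those points $y$ of the
set in \eqref{hyp} at which $G(y)^{p(y)}\le2C_0A2^{jn}$. By Chebyshev's
inequality, $|E|\ge(2A)^{-1}2^{-jn}$. We claim that
\begin{equation}\label{two-point}
\omega_j(x)\wz U(x)\le A^C\big[\omega_j(x)+2^{-j}+\sigma_j(y)\big]\wz G(y),
\qquad y\in E.
\end{equation}
Indeed, $(e+|y|)^{-n-1}\le G(y)^{p_-}\le2C_0A2^{jn}$, so Lemma
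\ref{l-A}(ii) gives $G(y)^{p(x)}\le A^CG(y)^{p(y)}$. Put $z:=U(x)/G(y)$ and
$b:=g_j(y)/G(y)\le1$. Since $\theta p(x)\le q(x)$ and $u_j(x)\le g_j(y)$,
$$\wz U(x)=z^{\theta p(x)}G(y)^{\theta p(x)}
\le A^C\big[1+z^{q(x)}\big]\wz G(y)
\qquad\text{and}\qquad\omega_j(x)z^{q(x)}\le b^{q(x)}.$$
Either $b^{q(x)}\le2^{-j}$, or $2^{-j/q_-}\le b\le1$. In the second case
Lemma \ref{l-A}(ii) gives $b^{q(x)}\le A^Cb^{q(y)}=A^C\sigma_j(y)$. This
proves \eqref{two-point}.

Let $m_jh(x)$ denote the mean of $h$ over $B(x,A2^{-j})$. This ball contains
$E$ and has measure at most $A^C|E|$. Averaging \eqref{two-point} over
$y\in E$, and then summing over those $j$ with $u_j(x)>0$, we obtain
$$\wz U\le A^C\Big[\cm\wz G+\sum_jm_j(\sigma_j\wz G)\Big]
\quad\text{on }\rn.$$
Let $h\ge0$ with $\|h\|_{L^{1/(1-\theta)}(\rn)}\le1$. The operators $m_j$
are symmetric, $m_jh\le\cm h$ and $\sum_j\sigma_j\le1$. Hence, by
H\"older's inequality and the Hardy-Littlewood theorem,
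$$\int_\rn\wz Uh\le A^C\int_\rn\big[h\,\cm\wz G+\wz G\,\cm h\big]
\le A^C\|\wz G\|_{L^{1/\theta}(\rn)}\le A^CC_0^\theta.$$
Taking the supremum over $h$ gives
$\int U^{p(\cdot)}=\int\wz U^{1/\theta}\le A^C$, as required.

\emph{Step 2)} Fix $P\in\cq$. Let $P^*$ be the union of the cubes
$P'\in\cq_{j_P}$ with $|c_{P'}-c_P|\le(A+\sqrt n)\ell(P)$. There are at most
$A^C$ such cubes, and $\phi(P')\le A^C\phi(P)$ for each of them, by Lemma
\ref{l-A}(i). If $x\in P$, $j\ge j_P\vee0$ and $y\in B(x,A2^{-j})$, then
$y\in P^*$, and Lemma \ref{l-A}(ii) gives $2^{js(x)}\le A^C2^{js(y)}$.
So \eqref{hyp} also holds for the sequences $2^{js(\cdot)}u_j\chi_P$ and
$A^C2^{js(\cdot)}g_j\chi_{P^*}$, with the terms of index $j<j_P\vee0$
replaced by zero. By Step 1 and Remark \ref{r-basic}(ii),
\begin{align*}
\big\|\{2^{js(\cdot)}u_j\chi_P\}_{j\ge j_P\vee0}\big\|_{p,q}
&\le A^C\Big[\sum_{P'}\phi(P')^r\Big]^{1/r}\|\{g_j\}\|_X\\
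&\le A^C\phi(P)\|\{g_j\}\|_X.
\end{align*}
Dividing by $\phi(P)$ and taking the supremum over $P$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-max}]
Let $N>d$. The idea is that $|g_j|$ stays large near any point at which the
supremum defining the maximal function is almost attained.

We first make this supremum finite. In case (a), by Remark
\ref{r-basic}(ii), we may assume that each $g_j$ vanishes outside finitely
many cubes. Then, in both cases, there is $L\ge0$ such that every
$(1+|\cdot|)^{-L}g_j$ is bounded; in case (b) this holds because $f$ is
dominated by a single Schwartz seminorm. For $\varepsilon\in(0,1)$, put
$$w(\tau):=(1+\tau)^N(1+\varepsilon\tau)^L,\qquad
u_j(x):=\sup_{y\in\rn}\frac{|g_j(y)|}{w(2^j|x-y|)}.$$
The function $u_j$ is finite and lower semicontinuous, and it increases to
$g_j^*$ as $\varepsilon\downarrow0$. So it suffices to estimate
$\|\{u_j\}\|_X$ for all small $\varepsilon$, with a constant independent of
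$\varepsilon$ and $L$. Fix $\rho\in\cs(\rn)$ with $\wh\rho=1$ on $B(0,3)$.
By dominated convergence, for all small $\varepsilon$,
\begin{equation}\label{K}
\int_\rn|\nabla\rho(v)|\,w(1+|v|)\,dv\le
K:=1+\int_\rn|\nabla\rho(v)|(2+|v|)^N\,dv.
\end{equation}
Put $A_0:=(2+\sqrt n)\vee|B(0,1/(4K))|^{-1}$. This number does not depend on
$\varepsilon$ or $L$.

Let $u_j(x)>0$, and choose $y$ with
\begin{equation}\label{peak}
2|g_j(y)|\ge u_j(x)\,w(2^j|x-y|).
\end{equation}
We claim that $|g_j|\ge|g_j(y)|/2$ on a set of measure at least
$A_0^{-1}2^{-jn}$ lying within distance $\sqrt n\,2^{-j}$ of $y$. In case
(a), take the cube of $\cq_j$ containing $y$. In case (b), note that $w$ is
increasing and $w(\tau+\tau')\le w(\tau)w(\tau')$. Thus \eqref{peak} gives
$$|g_j(z)|\le u_j(x)\,w(2^j|x-z|)\le2|g_j(y)|\,w(2^j|y-z|),\qquad z\in\rn.$$
Since $g_j=2^{jn}\rho(2^j\cdot)*g_j$, this and \eqref{K} show that, for
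$|z-y|\le2^{-j}$,
$$|\nabla g_j(z)|\le2^j\int_\rn|\nabla\rho(v)||g_j(z-2^{-j}v)|\,dv
\le2^{j+1}K|g_j(y)|.$$
Hence the ball $B(y,2^{-j}/(4K))$ has the claimed property.

Let $k\ge0$ be the integer with $2^k\le1+2^j|x-y|<2^{k+1}$. By \eqref{peak},
$2|g_j(y)|\ge2^{kN}u_j(x)$. The claim therefore gives
\begin{equation}\label{D}
\big|\{z\in B(x,A_02^{k-j}):\ 2^{2-kN}|g_j(z)|\ge u_j(x)\}\big|
\ge A_0^{-1}2^{-jn}.
\end{equation}
For $j,k\ge0$, let $D_{j,k}$ be the set of all $x$ satisfying \eqref{D}; it
is measurable by Tonelli's theorem. We have just shown that
$u_j\le\sum_ku_j\chi_{D_{j,k}}$. For each $k$, Lemma \ref{l-key} applies to
$\{u_j\chi_{D_{j,k}}\}_j$ and $\{2^{2-kN}|g_j|\}_j$ with $A=A_02^k$. By
Remark \ref{r-basic}(ii) and $N>d$,
$$\|\{u_j\}\|_X^r\le\sum_{k=0}^\infty\big[2^{2-kN}(A_02^k)^d\big]^r
\|\{g_j\}\|_X^r\ls\|\{g_j\}\|_X^r,$$
which proves Lemma \ref{l-max}.
\end{proof}

We can now prove the theorem and its corollary.

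\begin{proof}[Proof of Theorem \ref{t-main}]
Fix $N>d$. Let $f\in\FF$, $g_j:=\vz_j*f$ and $t:=S_\vz f$. For
$x\in Q\in\cq_j$, we have $t_j(x)=|g_j(x_Q)|\le(1+\sqrt n)^Ng_j^*(x)$. So
$S_\vz$ is bounded, by Lemma \ref{l-max}(b).

Next let $t\in\ff$ be arbitrary. By Lemma \ref{l-conv}, we may compute
$\vz_j*T_\psi t$ term by term. The support conditions give $\vz_j*\psi_i=0$
if $|i-j|>1$. For $|i-j|\le1$, the functions
$2^{-in}(\vz_j*\psi_i)(2^{-i}\cdot)$ form a finite subset of $\cs(\rn)$.
Therefore, with $t_{-1}:=0$,
$$|\vz_j*T_\psi t(x)|\ls\sum_{i=j-1}^{j+1}\sum_{Q\in\cq_i}
\frac{t_i(x_Q)}{(1+2^i|x-x_Q|)^{N+n+1}}\ls\sum_{i=j-1}^{j+1}t_i^*(x).$$
Shifting the index of a sequence by $\pm1$ is a bounded operation for
$\|\cdot\|_X$. Indeed, $s$ is bounded, and the dyadic parent $P'$ of any
$P\in\cq$ has $j_{P'}=j_P-1$ and, by Lemma \ref{l-A}(i),
$\phi(P')\ls\phi(P)$. Thus Lemma \ref{l-max}(a) gives
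\begin{equation}\label{T}
\|\{\vz_j*T_\psi t\}\|_X\ls\|\{t_j^*\}\|_X\ls\|t\|_{\ff}.
\end{equation}

Finally, let $f\in\FF$ and $h\in\cs(\rn)$, and let $h_j$ be as in
\eqref{hj}. Then $H_j:=(\vz_j*f)h_j$ is a Schwartz function, and $\wh{H_j}$
is supported in $\{|\xi|\le4\cdot2^j\}$. Since $4<2\pi$, the Poisson
summation formula gives
\begin{align*}
\sum_{Q\in\cq_j}(S_\vz f)_Q\langle\psi_Q,h\rangle
&=2^{-jn}\sum_{k\in\zz^n}H_j(2^{-j}k)
=\sum_{k\in\zz^n}\wh{H_j}(2\pi2^jk)\\
&=\wh{H_j}(0)=\langle\psi_j*\vz_j*f,h\rangle.
\end{align*}
By \eqref{dual} and the support conditions,
$\sum_j\wh{\vz_j}\wh{\psi_j}v$ converges to $v$ in $\cs(\rn)$ for every
$v\in\cs(\rn)$. Hence $\sum_j\psi_j*\vz_j*f=f$ in $\cs'(\rn)$, and summing
the last display over $j$ yields $T_\psi S_\vz f=f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-ind}]
For every admissible pair $(\vz,\Phi)$ there is an admissible pair
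$(\psi,\Psi)$ satisfying \eqref{dual}; see \cite[pp.\,130--131]{fj90}. The
proof of \eqref{T} did not use \eqref{dual}, so \eqref{T} holds with any
other admissible pair $(\eta,\eta_0)$ in place of $(\vz,\Phi)$. If
$\|\{\vz_j*f\}\|_X<\infty$, then $f=T_\psi S_\vz f$, and hence
$$\|\{\eta_j*f\}\|_X\ls\|S_\vz f\|_{\ff}\ls\|\{\vz_j*f\}\|_X.$$
Exchanging the two pairs gives the reverse inequality.
\end{proof}

\begin{remark}
Lemma \ref{l-max}(b) also characterizes $\FF$ by Peetre maximal functions
for all large $N$. Since we have not tracked $d$, it does not give the
explicit range of $N$ found in \cite[Section 3]{yzy}. That range, and the
molecular and trace theorems of \cite{yzy}, are separate results which are
not reproved here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ck} A. Caetano and H. Kempka,
\emph{Variable exponent Triebel-Lizorkin-Morrey spaces}, arXiv:1808.05304.

\bibitem{cfn} D. Cruz-Uribe, A. Fiorenza and C. J. Neugebauer,
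\emph{The maximal function on variable $L^p$ spaces},
Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 223--238.

\bibitem{d04} L. Diening,
\emph{Maximal function on generalized Lebesgue spaces $L^{p(\cdot)}$},
Math. Inequal. Appl. \textbf{7} (2004), 245--253.

\bibitem{dhr} L. Diening, P. H\"ast\"o and S. Roudenko,
\emph{Function spaces of variable smoothness and integrability},
J. Funct. Anal. \textbf{256} (2009), 1731--1768.

\bibitem{fs71} C. Fefferman and E. M. Stein,
\emph{Some maximal inequalities},
Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{fs72} C. Fefferman and E. M. Stein,
\emph{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193.

\bibitem{fj85} M. Frazier and B. Jawerth,
\emph{Decomposition of Besov spaces},
Indiana Univ. Math. J. \textbf{34} (1985), 777--799.

\bibitem{fj90} M. Frazier and B. Jawerth,
\emph{A discrete transform and decompositions of distribution spaces},
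J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{g} H. F. Gon\c{c}alves,
\emph{Non-smooth atomic decomposition of variable 2-microlocal Besov-type
and Triebel-Lizorkin-type spaces}, arXiv:2011.08490.

\bibitem{p75} J. Peetre,
\emph{On spaces of Triebel-Lizorkin type},
Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{wyyz} S. Wu, D. Yang, W. Yuan and C. Zhuo,
\emph{Variable 2-microlocal Besov-Triebel-Lizorkin-type spaces},
Acta Math. Sin. (Engl. Ser.) \textbf{34} (2018), 699--748.

\bibitem{yzy} D. Yang, C. Zhuo and W. Yuan,
\emph{Triebel-Lizorkin type spaces with variable exponents},
Banach J. Math. Anal. \textbf{9} (2015), no. 4, 146--202; arXiv:1503.04510.

\bibitem{ysy} W. Yuan, W. Sickel and D. Yang,
\emph{Morrey and Campanato Meet Besov, Lizorkin and Triebel},
Lecture Notes in Mathematics 2005, Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
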